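\documentclass[aps,prd,preprint]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Sx}{\boldsymbol{\Sigma}_\times}
\newcommand{\So}{\boldsymbol{\Sigma}_1}
\newcommand{\Nx}{\mathbf{N}_\times}
\newcommand{\trc}{\mathrm{tr}\,}
\begin{document}

\title{Global late-time dynamics of tilted Bianchi universes with diffusion: a second attractor at the threshold of recollapse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the future of every initially expanding Bianchi cosmology of type I, II, VI$_0$, VII$_0$ or VIII with a tilted $\gamma$-fluid, $0<\gamma<2$, diffusing on a cosmological scalar field. Each model recollapses, approaches de Sitter space, or is critical. For the de Sitter class we prove, without any smallness assumption, the tilt threshold $\gamma=3/2$ that Shogin and Hervik found by linearization. Critical models exist in every one of these types. They expand forever, but neither that threshold nor the limit $\Omega\to0$ applies to them. Using a new monotone function we show that they all isotropize, with $\Omega\to\min\{1,2/(3\gamma)\}$, and that their tilt decays for every $\gamma<2$. In type VIII with $\gamma>2/3$ their normalized shear decays as $1/(2\ln t)$, and their initial data form a closed set of measure zero. We also show that a single tilted diffusing fluid does not preserve the momentum constraints, and we prove all results for two consistent versions of the model.
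\end{abstract}

\maketitle

\section{Introduction}

Spatially homogeneous cosmologies are the standard setting for asking whether expansion removes anisotropy \cite{WE}. With a positive cosmological constant it does so in all Bianchi types except IX \cite{Wald}. Without one, the general type VIII models stay anisotropic in vacuum \cite{Ringstrom} and for ordinary fluids \cite{HHTW}, and fluids stiffer than dust develop extreme tilt \cite{HL}.

Calogero \cite{Cal11,Cal12} replaced the cosmological constant by a scalar field $\phi$ which feeds energy to the matter through velocity diffusion. The model has been compared with observations in \cite{CV,Zafari}. Its Robertson--Walker solutions with $2/3<\gamma<2$ were classified by Alho, Calogero, Machado Ramos and Soares \cite{Alho}. In their planar phase space, the stable manifold of a linearly expanding solution separates recollapse from de Sitter expansion.

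The anisotropic case was taken up by Shogin and Hervik, for type VIII in \cite{SH} and for types III--V in \cite{SHB}. With numerical support, they assumed that every ever-expanding model approaches de Sitter space, and linearized a reduced system about that state. They found that the tilt $V$ tends to $0$ for $\gamma<3/2$, to a constant for $\gamma=3/2$, and to $1$ for $\gamma>3/2$. We know of no global theorem for anisotropic models of this kind.

Here we give such a theorem for all class A types other than IX, with arbitrary tilt. It confirms the rates of \cite{SH} on the whole de Sitter basin. It also shows that there are further ever-expanding models, which we call critical, and determines their asymptotics. These models are the hard part of the problem: Wald's argument fails because $\phi\to0$, the limit is a saddle, and in type VIII the curvature variables are unbounded. The main new tool is the monotone function (\ref{L}).

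Section~\ref{Sec:Eq} sets up the equations and deals with the momentum constraints. Section~\ref{Sec:States} divides the solutions into three classes. The two ever-expanding classes are treated in sections~\ref{Sec:dS} and~\ref{Sec:Crit}, and their geometry in section~\ref{Sec:Geom}. Section~\ref{Sec:Size} shows that critical type VIII models are exceptional, and section~\ref{Sec:Sum} collects the conclusions.

\section{Equations of motion}
\label{Sec:Eq}

The field equations are
\begin{equation}
G_{\alpha\beta}+\phi g_{\alpha\beta}=T_{\alpha\beta},\qquad
\nabla_\alpha T^{\alpha\beta}=DJ^\beta=\nabla^\beta\phi,\qquad
\nabla_\alpha J^\alpha=0, \label{EFE}
\end{equation}
with $D>0$. The fluid has rest-frame density $\rho>0$, pressure $(\gamma-1)\rho$ with $0<\gamma<2$, and current $J^\alpha=ku^\alpha$ with $k>0$.

We use a Fermi-propagated, group-invariant orthonormal frame with $e_0=\partial_t$ \cite{WE,EU}. The geometry is described by the length scale $\ell$, the Hubble scalar $H=\dot\ell/\ell$, the shear matrix $\sigma$ and the symmetric structure matrix $n$. Put $|\sigma|^2=\frac12\sigma_{ab}\sigma^{ab}$ and
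\begin{equation}
U(n)=\tfrac12\trc n^2-\tfrac14(\trc n)^2,\qquad
\mathcal R(n)=2n^2-(\trc n)n-\tfrac43U(n)I .
\end{equation}
The spatial scalar curvature is $-2U$, and $\mathcal R$ is the trace-free spatial Ricci tensor. Throughout, the type is I, II, VI$_0$, VII$_0$ or VIII, so that $U\ge0$.

Write $u=\Gamma(e_0+v^ae_a)$, with $V=|v|$ and $\Gamma=(1-V^2)^{-1/2}$, and define
\begin{gather}
G_\pm=1\pm(\gamma-1)V^2,\qquad \mu=\gamma\rho\Gamma^2,\qquad E=\mu G_+/\gamma,\\
\kappa=Dk\Gamma\ell^3,\qquad s=\ell^3\rho^{1/\gamma}\Gamma,\qquad w=\ell\rho^{(\gamma-1)/\gamma}\Gamma v .
\end{gather}
Relative to $e_0$, the fluid has energy density $E$, momentum density $\mu v$ and anisotropic stress $\pi_{ab}=\mu(v_av_b-\frac13V^2\delta_{ab})$. The definitions give
\begin{equation}
\mu v=\gamma sw\,\ell^{-4},\qquad
F(V):=V(1-V^2)^{(\gamma-2)/2}=|w|\,\ell^{3\gamma-4}s^{1-\gamma}. \label{F}
\end{equation}
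The function $F$ maps $[0,1)$ onto $[0,\infty)$ and has positive derivative. Hence $(\ell,s,w)$ determines $(\rho,v)$ smoothly, for all $s>0$ and $w\in\mathbb R^3$.

In class A one has $\nabla_\alpha(fu^\alpha)=\ell^{-3}\,d(\ell^3f\Gamma)/dt$ for any $f(t)$. Thus $\kappa$ is a positive constant. The parts of $\nabla_\alpha T^{\alpha\beta}=DJ^\beta$ along and orthogonal to $u$ are
\[
\nabla_\alpha(\rho^{1/\gamma}u^\alpha)=\frac{Dk\rho^{1/\gamma}}{\gamma\rho},\qquad
u^\alpha\nabla_{[\alpha}\big(\rho^{(\gamma-1)/\gamma}u_{\beta]}\big)=0 .
\]
Together with the spatial Einstein equations, this gives the evolution system
\begin{align}
\dot H&=-|\sigma|^2-\tfrac13U-\tfrac16\mu(3+V^2), & \dot\phi&=-\kappa\ell^{-3},\label{ev1}\\
\dot\sigma&=-3H\sigma-\mathcal R(n)+\pi, & \dot n&=-Hn+\sigma n+n\sigma,\label{ev2}\\
\dot s&=\kappa s/(\mu\ell^3), & \dot w&=-\sigma w-v\times(nw),\label{ev3}
\end{align}
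subject to the Hamiltonian constraint
\begin{equation}
3H^2=|\sigma|^2+U+E+\phi . \label{Ham}
\end{equation}
This constraint is preserved, because the system implies
\[
\dot U=-2HU+\trc(\sigma\mathcal R),\qquad
\dot E=-(3+V^2)H\mu-\trc(\sigma\pi)+\kappa\ell^{-3}.
\]

\subsection{The momentum constraints}

The momentum constraints say that $Q_a=-\epsilon_{abc}(\sigma n)_{bc}-\mu v_a$ vanishes. Differentiate $Q$ using (\ref{F}), (\ref{ev2}) and (\ref{ev3}). The terms $\mu\,v\times(nv)$ cancel, and
\begin{equation}
\dot Q=-4HQ-\sigma Q-\kappa\ell^{-3}v. \label{Q}
\end{equation}
So the condition $Q=0$, which is imposed in \cite{SH}, is not preserved when $v\ne0$. The reason is that the gradient of a homogeneous $\phi$ cannot equal a tilted current. This is a homogeneous form of Calogero's remark that $J$ must be irrotational \cite{Cal11}. We treat two consistent models at once.

\emph{One stream.} We keep (\ref{ev1})--(\ref{Ham}), which are the evolution equations studied in \cite{SH}, and let $Q$ evolve by (\ref{Q}). The metric then solves the Einstein equations with a background medium that has energy density $\phi$, pressure $-\phi$ and recoil momentum $Q$. If $v=Q=0$ initially, this is a solution of (\ref{EFE}).

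\emph{Four streams.} We take $\sigma$ and $n$ diagonal and split the fluid into four equal, separately diffusing parts, with velocities
\[
(v_1,v_2,v_3),\quad (v_1,-v_2,-v_3),\quad (-v_1,v_2,-v_3),\quad (-v_1,-v_2,v_3).
\]
These sign changes are symmetries of (\ref{ev3}). The total momentum and spatial current vanish, and the total stress is diagonal. Therefore all of (\ref{EFE}) holds for the total $T$ and $J$. The equations are (\ref{ev1})--(\ref{Ham}) with $\pi$ replaced by its diagonal part, which leaves $\trc(\sigma\pi)$ unchanged. Cancelling the flux between several fluids is a known device in models without diffusion \cite{SU,FMO}.

Below, a \emph{model} is a maximal solution of either kind on $[0,t_+)$, with $H(0)>0$ and $\ell(0)=1$.

\subsection{Normalized variables}

While $H>0$, let $\tau=\ln\ell$, denote $d/d\tau$ by a prime, and define $q$ by $H'=-(1+q)H$. Set
\begin{gather}
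(\Sigma,N)=\frac{(\sigma,n)}{H},\qquad \Pi=\frac{\pi}{H^2},\qquad
(|\Sigma|^2,\Omega_k,\Omega,\Phi,M)=\frac{(|\sigma|^2,U,E,\phi,\mu)}{3H^2},\\
Z=\frac{\kappa}{3H^3\ell^3},\qquad Y=\frac ZM,\qquad
\alpha=\frac{3\gamma-2}{\gamma},\qquad \varepsilon=\frac{2-\gamma}{\gamma}.
\end{gather}
Then $M=\gamma\Omega/G_+$, and the diffusion term of \cite{SH} is $K=Z\sqrt{1-V^2}$. Put $\mathcal S=\Sigma_{ab}v^av^b/V^2$, so that $|\mathcal S|\le2|\Sigma|$. The equations become
\begin{align}
\Sigma'&=(q-2)\Sigma-\mathcal R(N)+\Pi,\qquad N'=qN+\Sigma N+N\Sigma,\label{SN}\\
Z'&=3qZ,\qquad \Phi'=2(1+q)\Phi-Z,\label{ZP}\\
\Omega'&=2(1+q)\Omega-M(3+V^2+\mathcal SV^2)+Z,\label{Om}\\
v'&=\frac{(1-V^2)[3\gamma-4-(\gamma-1)Y]+(2-\gamma)V^2\mathcal S}{G_-}\,v-\Sigma v-v\times(Nv),\label{v}\\
V'&=\frac{V(1-V^2)}{G_-}\big[3\gamma-4-\mathcal S-(\gamma-1)Y\big],\label{V}
\end{align}
where
\begin{equation}
q=2|\Sigma|^2+\tfrac12M(\alpha+\varepsilon V^2)-\Phi,\qquad
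1=|\Sigma|^2+\Omega_k+\Omega+\Phi. \label{q}
\end{equation}

For the geometry we also use the adapted frame of \cite{HL,SH}. Except in type I, the matrix $N$ has a simple eigenvalue $\nu_1$ with $\nu_1\nu_2\le0$ and $\nu_1\nu_3\le0$. We take $\nu_1=0$ in types VI$_0$ and VII$_0$. Let $e_1$ be its eigenvector, and let the frame have no rotation about $e_1$.

By (\ref{SN}), the components of $e_1'$ in an eigenbasis are the $1j$ entries of $\Sigma$ multiplied by $(\nu_1+\nu_j)/(\nu_1-\nu_j)$. These factors have modulus at most $1$. Write
\[
N=\sqrt3\begin{bmatrix}N_1&0&0\\0&\bar N+N_-&N_{23}\\0&N_{23}&\bar N-N_-\end{bmatrix},\quad
\Sigma=\begin{bmatrix}-2\Sigma_+&\sqrt3\Sigma_{12}&\sqrt3\Sigma_{13}\\ \sqrt3\Sigma_{12}&\Sigma_++\sqrt3\Sigma_-&\sqrt3\Sigma_{23}\\ \sqrt3\Sigma_{13}&\sqrt3\Sigma_{23}&\Sigma_+-\sqrt3\Sigma_-\end{bmatrix},
\]
and $\Nx=N_-+iN_{23}$, $\Sx=\Sigma_-+i\Sigma_{23}$, $\So=\Sigma_{12}+i\Sigma_{13}$, $\mathbf v=v_2+iv_3$. The angular velocity of the frame is then $O(|\So|)$, and
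\begin{align}
\Omega_k&=\tfrac14N_1^2-N_1\bar N+|\Nx|^2,\label{Ok}\\
\Sigma_+'&=(q-2)\Sigma_++N_1^2-N_1\bar N-2|\Nx|^2+O(|\So|^2+MV^2),\label{Sp}\\
\Sx'&=(q-2)\Sx-\sqrt3(2\bar N-N_1)\Nx+O(|\So|^2+MV^2),\label{Sx}\\
\So'&=(q-2)\So+\sqrt3Mv_1\mathbf v+O(|\Sigma||\So|),\label{S1}\\
\Nx'&=(q+2\Sigma_+)\Nx+2\sqrt3\bar N\Sx,\label{Nx}\\
\bar N'&=(q+2\Sigma_+)\bar N+2\sqrt3\,\mathrm{Re}(\Sx^*\Nx),\qquad N_1'=(q-4\Sigma_+)N_1.\label{Nb}
\end{align}
The $O$-terms are components of $\Pi$ and products of the angular velocity with $\Sigma$. For four streams, $\So\equiv0$ replaces (\ref{S1}), and $\Sx$, $\Nx$ are real. In type VIII we choose the orientation so that $N_1<0$ and $\bar N>|\Nx|$.

The letters $C,c$ denote positive constants, which may depend on the solution. We write $f\approx g$ for $f/g\to1$, and $L^p$ for $L^p(0,\infty)$ in the variable $\tau$. Three elementary facts will be used.
\begin{enumerate}
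\item[(a)] If $f\in L^p$ with $p<\infty$ and $f'$ is bounded, then $f\to0$.
\item[(b)] If $f\ge0$ and $f'\le(-c+h)f+Ce^{-c\tau}$ with $h\in L^2$, then $f$ decays exponentially. This follows from Gr\"onwall's inequality and $\int_{\tau_0}^{\tau}|h|\le C\sqrt{\tau-\tau_0}$.
\item[(c)] If $f'=-(a+o(1))f+g+o(1)$ with constants $a>0$ and $g$, then $f\to g/a$.
\end{enumerate}

\section{The future asymptotic states}
\label{Sec:States}

\begin{theorem}\label{T1}
Every model belongs to exactly one of the following classes.
\begin{enumerate}
\item[(i)] Recollapsing: $t_+<\infty$, and $H\to-\infty$, $\ell\to0$ as $t\to t_+$.
\item[(ii)] Asymptotically de Sitter: $t_+=\infty$, $\phi\to\Lambda>0$, $H\to H_\infty=\sqrt{\Lambda/3}$ and $\Phi\to1$.
\item[(iii)] Critical: $t_+=\infty$, $H>0$, $\ell\to\infty$, and $\phi$ decreases to $0$.
\end{enumerate}
Data with $Z\ge3\Phi$ recollapse. Data with $\Phi>0$ and $Z\le2\Phi^{3/2}$ are asymptotically de Sitter. Classes (i) and (ii) are open. If all the initial data except $K$ are fixed, with $\Phi>0$, then at least one value of $K$ gives a critical model.
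\end{theorem}

The criterion $Z\ge3\Phi$ extends one obtained for flat Robertson--Walker models in \cite{Cal11}. The proof of (ii) follows Wald \cite{Wald}.

\begin{proof}
Since $\min(1,\gamma)E\le\mu\le\max(1,\gamma)E$, equations (\ref{ev1}) and (\ref{Ham}) give
\begin{equation}
-C(3H^2-\phi)\le\dot H\le-c_0(3H^2-\phi)<0,\qquad c_0=\min(\tfrac13,\tfrac\gamma2). \label{Hd}
\end{equation}
Suppose that $t_+<\infty$ and $H$ is bounded. Then $\ell^{\pm1}$ and $\phi$ are bounded. So are $\sigma$ and $E$, by (\ref{Ham}), and then $n$ and $w$, by (\ref{ev2}) and (\ref{ev3}). The variable $s$ increases, and $s^\gamma\ell^{-3\gamma}=\rho\Gamma^\gamma\le CE$. The solution therefore stays in a compact set and can be extended, which is a contradiction. Thus $t_+<\infty$ implies $H\to-\infty$.

If $\phi$ ever becomes non-positive, then later $\phi\le-c$, and (\ref{Hd}) forces $t_+<\infty$. Suppose that $\ell$ does not tend to zero. Then $\phi$ is bounded, so $\dot H\ge-CH^2$ near $t_+$. This gives $-H\ge c/(t_+-t)$, and hence $\ell\to0$ after all. This is class (i).

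Otherwise $3H^2>\phi>0$ at all times, so $H>0$ and $t_+=\infty$. Also $\ell\to\infty$, since otherwise $\dot\phi\le-c$. Let $\Lambda=\lim\phi\ge0$. By (\ref{Hd}), $3H^2-\phi$ is integrable in $t$, so $3H^2\to\Lambda$. This gives (ii) or (iii). As $H$ decreases, in both cases
\[
3H^2\Phi=\phi\ge\int_\tau^\infty\frac{\kappa e^{-3\tau_1}}{H(\tau_1)}\,d\tau_1>\frac{\kappa}{3H\ell^3}=H^2Z .
\]
This proves the first criterion.

For the second, let $\Psi=\phi^{3/2}-\frac{\sqrt3}{2}\kappa\ell^{-3}=3\sqrt3H^3(\Phi^{3/2}-Z/2)$. While $\phi>0$,
\[
\dot\Psi=\tfrac32\kappa\ell^{-3}\big(\sqrt3H-\sqrt\phi\,\big)>0 .
\]
So $\Psi(0)\ge0$ keeps $\phi$ bounded away from zero.

A model is in class (i) exactly when $\phi<0$ at some time. It is in class (ii) exactly when $\phi>0$ and $\Psi>0$ at some time. Both conditions are open in the data. Finally, $K$ does not enter the constraints, and the half-line $K>0$ meets both classes. Being connected, it also meets class (iii).
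\end{proof}

In particular, every critical model satisfies
\begin{equation}
0<2\Phi^{3/2}<Z<3\Phi<3\qquad\text{for all }\tau\ge0. \label{strip}
\end{equation}

\section{Results for asymptotically de Sitter models}
\label{Sec:dS}

\begin{theorem}\label{T2}
Every tilted model of class (ii) has $Z\approx\hat Ze^{-3\tau}$, where $\hat Z=\kappa/(3H_\infty^3)$, and
\begin{equation}
\begin{array}{lll}
0<\gamma<1:&\Omega\approx\hat\Omega e^{-3\gamma\tau},& V\approx\hat Ve^{-(4-3\gamma)\tau};\\
\gamma=1:&\Omega\approx\hat Z\tau e^{-3\tau},& V\approx\hat Ve^{-\tau};\\
1<\gamma<3/2:\quad&\Omega\approx\hat Ze^{-3\tau}/(3\gamma-3),& V\approx\hat Ve^{-(3/\gamma-2)\tau};\\
\gamma=3/2:&\Omega\approx\frac13(2+\bar V^2)\hat Ze^{-3\tau},\quad& V\to\bar V\in(0,1);\\
3/2<\gamma<2:&\Omega\approx\hat Ze^{-3\tau},& 1-V^2\approx\hat Ve^{-\frac{4\gamma-6}{2-\gamma}\tau},
\end{array}
\end{equation}
with positive constants $\hat\Omega,\hat V$. For non-tilted models the first three formulas for $\Omega$ hold, the third in the whole range $1<\gamma<2$.
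\end{theorem}

These are the exponents found in \cite{SH}. What is new is that they hold for every solution in the class.

By (\ref{Hd}), $3c_0(1-\Phi)\le1+q\le C(1-\Phi)$. Hence $(1-\Phi)'\le-6c_0\Phi(1-\Phi)+Z$, so $1-\Phi$, $1+q$ and $\Sigma$ decay exponentially. By (\ref{SN}), $e^\tau N$ converges to a matrix $\hat N$. The equation $w'=-\Sigma w-v\times(Nw)$ then has integrable coefficients. So $w\to\hat w$, and $\hat w\ne0$ if the model is tilted.

The remaining problem is scalar. By (\ref{ev3}),
\begin{equation}
(s^\gamma)'=\frac\kappa H\,e^{3(\gamma-1)\tau}\,\Gamma^{\gamma-2},\qquad \rho=s^\gamma e^{-3\gamma\tau}\Gamma^{-\gamma}. \label{sg}
\end{equation}
For tilted models put $\zeta=se^{-\tau}$ and $d=\kappa/(\gamma H|w|)$, so that $d\to d_\infty>0$. Then (\ref{F}) and (\ref{ev3}) give
\begin{equation}
\zeta'=-\zeta+d\,V,\qquad F(V)\,\zeta^{\gamma-1}=|w|\,e^{(2\gamma-3)\tau},\qquad Y=\frac{d\,V}{\zeta}. \label{zeta}
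\end{equation}

\subsection{Case $0<\gamma\le1$}
For $\gamma<1$, equation (\ref{sg}) shows that $s$ increases to a finite limit. The rates follow from (\ref{F}) and (\ref{sg}). For $\gamma=1$ we have $F(V)=|w|e^{-\tau}$, so $\Gamma\to1$ and $s\approx\kappa\tau/H_\infty$.

\subsection{Case $1<\gamma<3/2$}
Fix $\delta\in(0,1)$. Whenever $V\ge\delta$, equation (\ref{zeta}) gives $\zeta\le C_\delta e^{-(3-2\gamma)\tau/(\gamma-1)}$, so $Y$ is exponentially large. At all sufficiently late such times,
\[
(\ln F)'=3\gamma-4-\mathcal S-(\gamma-1)Y\le-1 .
\]
Hence $V$ falls below $\delta$ and stays there. So $V\to0$, and (\ref{sg}) gives
\[
s^\gamma\approx\frac{\kappa\,e^{3(\gamma-1)\tau}}{3(\gamma-1)H_\infty}.
\]
The rates follow from (\ref{F}) and (\ref{sg}). The same integration applies to non-tilted models with any $\gamma>1$.

\subsection{Case $\gamma=3/2$}
Now $\zeta'=-\zeta+d\,F^{-1}(|w|\zeta^{-1/2})$. The right-hand side has $\zeta$-derivative at most $-1$, and its limit as $\tau\to\infty$ has a unique zero $\zeta_\infty>0$. Thus $|\zeta-\zeta_\infty|'\le-|\zeta-\zeta_\infty|+o(1)$, and $\zeta\to\zeta_\infty$. It follows that $V\to\bar V\in(0,1)$, with $\zeta_\infty=d_\infty\bar V$. Hence $Y\to1$ and $\Omega=G_+M/\gamma\approx\frac13(2+\bar V^2)Z$.

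\subsection{Case $3/2<\gamma<2$}
The first equation in (\ref{zeta}) shows that $\zeta$ is bounded. The second then gives $F(V)\to\infty$, that is, $V\to1$. By (c), $\zeta\to d_\infty$, so $Y\to1$ and $\Omega\approx Z$. The second equation now gives the rate of $1-V^2$. This completes the proof of Theorem~\ref{T2}.

\section{Results for critical models}
\label{Sec:Crit}

\begin{theorem}\label{T3}
In every critical model, $V$, $|\Sigma|$ and $\Omega_k$ tend to zero, and
\begin{equation}
[\Omega,\Phi,K]\to
\begin{cases}
\Big[\dfrac2{3\gamma},\ 1-\dfrac2{3\gamma},\ 2-\dfrac4{3\gamma}\Big],&2/3<\gamma<2;\\[2mm]
[1,0,0],&0<\gamma\le2/3.
\end{cases} \label{limit}
\end{equation}
For $2/3<\gamma<2$ one has moreover
\begin{equation}
\ell\approx\Big(\frac{\gamma\kappa}{6\gamma-4}\Big)^{1/3}t,\qquad
\ln V=-\frac{2-\gamma}{\gamma}\,\tau+O(\sqrt\tau), \label{critrates}
\end{equation}
the second formula applying to tilted models.
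\end{theorem}

For $\gamma>2/3$ the limit is the flat self-similar solution of \cite{Alho}. The proof uses the factor $\beta=(1-V^2)^{(2-\gamma)/2}/G_+$, which appears in monotone functions for tilted models without diffusion \cite{CH}. We have $G_+\ge1$ for $\gamma\ge1$, and $G_+\ge(1-V^2)^{1-\gamma}$ for $\gamma<1$. Therefore
\begin{equation}
\beta\le(1-V^2)^{\min(\gamma,2-\gamma)/2}\le1. \label{beta}
\end{equation}
Put $b=\beta\Omega\le1$ and $B=bZ^{-2/3}$. Then $B$ is a constant multiple of $s^\gamma\ell^{2-3\gamma}$, so
\begin{equation}
(\ln B)'=2-3\gamma+\gamma Y. \label{B}
\end{equation}

\subsection{Case $2/3<\gamma<2$}

Define
\begin{equation}
\mathcal L=\frac{2-3\Phi}{3Z}-\frac16\ln Z-\frac{\ln B}{3\gamma-2}, \label{L}
\end{equation}
and set
\[
x=\alpha M-Z,\qquad y=2\Phi-Z,\qquad A=4|\Sigma|^2+\varepsilon MV^2 .
\]

\begin{lemma}\label{Lem}
Wherever $H>0$ and $\Phi\ge0$,
\begin{equation}
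Z\mathcal L'\le-\tfrac18(x^2+y^2)-\tfrac12A. \label{mono}
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{q}), $2(q+\Phi)=\alpha M+A$ and $2q=A+x-y$. Equations (\ref{ZP}) and (\ref{B}) give
\[
\mathcal L'=\Big(1-\frac{2(q+\Phi)}Z+\frac{q\Phi}Z\Big)-\frac q2+\Big(1-\frac Z{\alpha M}\Big)
=-\frac{x^2}{\alpha MZ}-\frac AZ+\frac{qy}{2Z}.
\]
Substituting for $q$, we obtain the identity
\begin{equation}
Z\mathcal L'=-\frac{x^2}{\alpha M}+\frac{xy}4-\frac{y^2}4-\Big(1-\frac y4\Big)A .
\end{equation}
Since $\Phi\ge0$, the constraint gives $\Omega\le1$ and $\Phi\le1$. Hence $y\le2$ and $0<\alpha M=(3\gamma-2)\Omega/G_+\le4$. The inequality $xy\le\frac12(x^2+y^2)$ finishes the proof.
\end{proof}

Consider a critical model. By (\ref{strip}), $Z<3$ and $\Phi<Z^{2/3}$, so
\[
\mathcal L(0)\ge\mathcal L\ge\Big(\frac2{3Z}-Z^{-1/3}-C|\ln Z|\Big)+\frac{\ln(1/b)}{3\gamma-2}.
\]
The bracket is bounded below on $(0,3)$ and tends to infinity as $Z\to0$. The last term is non-negative. Therefore $\mathcal L$ converges, $Z\ge c$ and $b\ge c$. By (\ref{beta}), $\Omega$, $M$ and $1-V^2$ are also bounded away from zero.

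Integrating (\ref{mono}), and using $2q=A+x-y$, we get
\begin{equation}
x,\ y,\ |\Sigma|,\ V,\ q\in L^2. \label{L2}
\end{equation}
Since $Y$ is bounded, (\ref{ZP}), (\ref{Om}) and (\ref{V}) show that $Z,\Phi,\Omega,V$ have bounded derivatives. Note that the possibly unbounded matrix $N$ does not occur in these equations. By (a), $x$, $y$ and $V$ tend to zero.

It follows that $\Phi=Z/2+o(1)$ and $b=Z/(3\gamma-2)+o(1)$, whence
\[
\mathcal L=\frac2{3Z}-\Big(\frac16+\frac1{3(3\gamma-2)}\Big)\ln Z+\text{const}+o(1).
\]
The function of $Z$ on the right is strictly decreasing, and $Z$ stays in a compact subinterval of $(0,\infty)$. As $\mathcal L$ converges, so does $Z$. Calling the limit $Z_\infty$, we have
\begin{equation}
\Omega\to\frac{Z_\infty}{3\gamma-2},\qquad \Phi\to\frac{Z_\infty}2,\qquad
|\Sigma|^2+\Omega_k\to W_\infty:=1-\frac{3\gamma Z_\infty}{6\gamma-4}. \label{W}
\end{equation}

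Next, $Y=\alpha-x/M$ and $3\gamma-4-(\gamma-1)\alpha=-\varepsilon$. So (\ref{V}) reads
\[
(\ln V)'=-\varepsilon+O(|x|+|\Sigma|+V^2).
\]
With (\ref{L2}) and the Cauchy--Schwarz inequality, this gives the tilt rate in (\ref{critrates}).

In section~\ref{Sec:GeomCrit} we prove that $W_\infty=0$. Then $Z_\infty=2-4/(3\gamma)$, which gives (\ref{limit}). The formula for $\ell$ follows from $\dot\ell=(\kappa/3Z)^{1/3}$.

\subsection{Case $0<\gamma\le2/3$}

Here $\gamma\le G_+\le1$, so $M\le1$, and (\ref{B}) gives $(\ln B)'\ge2-3\gamma+\gamma Z$. Since $Z^{2/3}\le1/B$,
\[
Z^{4/3}\le B^{-1/2}Z\le\gamma^{-1}B^{-3/2}B'\in L^1 .
\]
By (a) and (\ref{strip}), $Z\to0$, $\Phi\to0$ and $\Phi\in L^2$.

The negative part of $q\Phi$ is integrable. For $\gamma=2/3$ this follows from $q\ge-\Phi$. For $\gamma<2/3$, the function $B$ grows exponentially, so $Z$ and $\Phi$ decay exponentially.

From (\ref{ZP}), (\ref{q}) and (\ref{B}) we find
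\[
(\ln b+\Phi)'=4|\Sigma|^2+(2-3\gamma)(1-\Omega)+(4-3\gamma)MV^2+Z\Big(\frac{G_+}\Omega-1\Big)+2q\Phi .
\]
Once $Z\le\gamma^2/2$, the fourth term is at least $\gamma Z(1-\Omega)-MV^2$. Indeed, if $\Omega\le\gamma/2$, then $G_+/\Omega-1\ge1$. If $\Omega>\gamma/2$, then $M\ge\gamma\Omega\ge Z$ and $G_+/\Omega-1\ge\gamma(1-\Omega)-V^2$. Thus at late times
\[
(\ln b+\Phi)'\ge(2-3\gamma+\gamma Z)(1-\Omega)+MV^2+2q\Phi .
\]
As $\ln b+\Phi\le1$, this function converges, and the first two terms on the right are integrable. So $b\to b_\infty>0$ and $M\ge c$. By (a), $V\to0$, and hence $\Omega\to b_\infty$.

Suppose $b_\infty<1$. Integrability then requires $\gamma=2/3$ and $Z\in L^1$. So $Y\in L^1$, and $B$ is bounded by (\ref{B}). This contradicts $B=bZ^{-2/3}\to\infty$. Hence $\Omega\to1$, which proves Theorem~\ref{T3} in this case.

\section{On the late-time behaviour of shear and curvature}
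\label{Sec:Geom}

\subsection{Asymptotically de Sitter models}

Theorem~\ref{T2} gives $\Pi=O(e^{-3\tau})$ for every $\gamma$. Applying (c) to $e^{2\tau}\Sigma$ in (\ref{SN}), we obtain
\begin{equation}
e^\tau N\to\hat N,\qquad e^{2\tau}\Sigma\to-\mathcal R(\hat N).
\end{equation}
For $\gamma>2/3$ the constraint then gives $e^{2\tau}(1-\Phi)\to U(\hat N)/3$.

For one tilted stream in type VIII with $\gamma\ge3/2$, the adapted frame and the velocity converge, and $M\approx\hat Ze^{-3\tau}$. Integrating (\ref{S1}) gives
\begin{equation}
\So=\big(\sqrt3\,\hat Z\,\bar v_1\bar{\mathbf v}+o(1)\big)\,\tau e^{-3\tau},
\end{equation}
where $\bar v_1$ and $\bar{\mathbf v}$ are the limits of $v_1$ and $\mathbf v$. This extends the formula of \cite{SH} for $\gamma=3/2$ to the range of extreme tilt.

\subsection{Critical models}
\label{Sec:GeomCrit}

Let $2/3<\gamma<2$. We prove that $W_\infty=0$, together with the following refinement.

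\begin{theorem}\label{T4}
In every critical type VIII model with $2/3<\gamma<2$, the variables $\So$, $\Sx$ and $\Nx$ decay exponentially, while
\begin{equation}
\Sigma_+\approx\frac1{2\tau},\qquad \Omega_k\approx-N_1\bar N\approx\frac1\tau,\qquad
\bar N\approx c_1\tau,\qquad N_1\approx-\frac1{c_1\tau^2}
\end{equation}
for some $c_1>0$.
\end{theorem}

Put $h=|q|+|\Sigma|$, which lies in $L^2$ by (\ref{L2}). We have shown that $V$ decays exponentially. By (\ref{S1}) and (b), so does $\So$.

\emph{The oscillating variables in type VIII.} Equations (\ref{SN}) and (\ref{ZP}) show that $\det N/Z$ is constant. Hence
\begin{equation}
|N_1|\big(\bar N^2-|\Nx|^2\big)\to c_1>0. \label{det}
\end{equation}
Since $|N_1|\le2$ by (\ref{Ok}), the frequency $\omega=2\sqrt3\bar N$ is bounded below by some $\omega_0>0$. The factor $\lambda=1-N_1/(2\bar N)$ lies in $[1,C]$. By (\ref{Nb}) and $|\Nx|<\bar N$, we have $|\omega'/\omega|+|\lambda'|\le Ch$.

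Let $\delta=\min(1,\omega_0,\omega_0^2/2)$ and
\[
\mathcal E=|\Sx|^2+\lambda|\Nx|^2+\frac\delta\omega\,\mathrm{Re}(\Sx^*\Nx).
\]
This energy is comparable to $|\Sx|^2+|\Nx|^2$. When it is differentiated using (\ref{Sx}) and (\ref{Nx}), the terms proportional to $\omega$ cancel:
\begin{align*}
\mathcal E'&=-(4-\delta)|\Sx|^2-\delta\lambda|\Nx|^2-\frac{2\delta}\omega\mathrm{Re}(\Sx^*\Nx)+O(h\mathcal E+e^{-c\tau})\\
&\le-2|\Sx|^2-\tfrac12\delta\lambda|\Nx|^2+Ch\mathcal E+Ce^{-c\tau}.
\end{align*}
By (b), $\Sx$ and $\Nx$ decay exponentially.

\emph{Vanishing of $W_\infty$ in all types.} Say that $f$ has mean zero if $\tau^{-1}\int_0^\tau f\to0$. Functions in $L^1$ or $L^2$ have mean zero, and so do derivatives of bounded functions. By (\ref{Sp}) and (\ref{L2}), the function
\[
P=N_1^2-N_1\bar N-2|\Nx|^2
\]
has mean zero. In type II, $P=4\Omega_k$. In types VI$_0$ and VII$_0$, $P=-2\Omega_k$. In type VIII, $0\le\Omega_k\le P+3|\Nx|^2$. In type I, $\Omega_k=0$.

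In each case $|\Sigma|^2+\Omega_k$ has mean zero. It converges by (\ref{W}), so $W_\infty=0$. This completes the proof of Theorem~\ref{T3}.

\emph{The slow variables in type VIII.} We now know that $q$, $\Sigma$ and $X=-N_1\bar N>0$ tend to zero. By (\ref{det}), $\bar N\approx c_1/X$ and $|N_1|\approx X^2/c_1$. By (\ref{Nb}),
\begin{equation}
(\ln X)'=2q-2\Sigma_++O(e^{-c\tau})\to0. \label{X}
\end{equation}
So exponentially small terms are $o(X)$. Equation (\ref{Sp}) then gives
\[
(\Sigma_+/X)'=-(2+o(1))\,\Sigma_+/X+1+o(1),
\]
and $\Sigma_+/X\to1/2$ by (c). Finally, (\ref{ZP}) and (\ref{X}) give
\[
\big(Z^{2/3}/X\big)'=\big(Z^{2/3}/X\big)\big(2\Sigma_++O(e^{-c\tau})\big)\to Z_\infty^{2/3}.
\]
Hence $X\approx1/\tau$, and Theorem~\ref{T4} follows.

In diagonal models the squared scale factors are proportional to $\ell^3$ times the eigenvalues of $n$. Since $\tau\approx\ln t$, the three scale factors are asymptotic to constant multiples of $t/\ln t$, $t\sqrt{\ln t}$ and $t\sqrt{\ln t}$.

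\section{On the size of the critical set}
\label{Sec:Size}

\begin{theorem}\label{T5}
For type VIII and $2/3<\gamma<2$, the critical initial data form a closed set of Lebesgue measure zero.
\end{theorem}

Since $\bar N\to\infty$, critical orbits do not converge to a point of the state space. We therefore use a cone estimate in place of the centre-stable manifold theorem.

\begin{proof}
The set is closed by Theorem~\ref{T1}. Eliminate $\Omega$ by the constraint, and use in the adapted frame the coordinates
\[
\xi=(Z,\Phi),\qquad \eta=\big(\Sigma_+,\Sx,\So,\Nx,v,\ \theta\ln\bar N,\ \theta\ln|N_1|\big).
\]
The small number $\theta>0$ will depend only on $\gamma$. Let $\xi_*$ be the limit of $\xi$ given by Theorem~\ref{T3}. For $m\in\mathbb N$, let $\mathcal C_m$ be the set of critical data whose orbits satisfy, for all $\tau\ge m$,
\begin{gather*}
|\xi-\xi_*|\le\theta,\qquad |\Sigma_+|+|N_1|+|N_1|\bar N+1/\bar N\le m/\tau,\\
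\bar N\le m\tau,\qquad V+|\So|+|\Sx|+|\Nx|\le e^{-\tau/m}.
\end{gather*}
By Theorems~\ref{T3} and~\ref{T4}, the sets $\mathcal C_m$ cover the critical set. It suffices to show that each has measure zero.

For each $\tau$ these inequalities define a convex set in $(\xi,\eta)$. The difference $(\Delta\xi,\Delta\eta)$ of two orbits from $\mathcal C_m$ solves the linear equation whose matrix is the Jacobian averaged over the segment joining them.

In this Jacobian, $\bar N$ appears as the coefficient $\mp\omega$ coupling $\Sx$ and $\Nx$. Every other positive power of $\bar N$ occurs in one of the products $\bar NN_1$, $\bar N\Sx$, $\bar N\Nx$, $\bar Nv$, and these tend to zero uniformly on the convex set. The angular velocity of the frame is linear in $\So$, with coefficients that are smooth in the small ratios $N_1/\bar N$ and $\Nx/\bar N$. It always multiplies $\Sigma$ or $v$, so its contribution also tends to zero.

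Hence there is a time $T=T(m,\theta)$ after which
\begin{gather*}
\Delta\xi'=\mathcal A\,\Delta\xi,\qquad
\mathcal A=\begin{bmatrix}0&-3(3\gamma-2)\\-1&4-3\gamma\end{bmatrix},\\
\Delta\Sigma_+'=-2\Delta\Sigma_+,\qquad \Delta\So'=-2\Delta\So,\qquad \Delta v'=-\varepsilon\Delta v,\\
\Delta\Sx'=-2\Delta\Sx-\tilde\omega\Delta\Nx,\qquad \Delta\Nx'=\tilde\omega\Delta\Sx,\\
\Delta(\theta\ln\bar N)'=0,\qquad \Delta(\theta\ln|N_1|)'=0,
\end{gather*}
up to errors bounded by $C\theta(|\Delta\xi|+|\Delta\eta|)$. Here $C$ depends only on $\gamma$, and $\tilde\omega$ is the average of $\omega$ over the segment. The terms with $\tilde\omega$ cancel in $(|\Delta\eta|^2)'$.

As $\det\mathcal A<0$, the eigenvalues of $\mathcal A$ satisfy $\lambda_+>0>\lambda_-$. Let $a_\pm$ be the components of $\Delta\xi$ along the eigenvectors, and put $r=|a_-|+|\Delta\eta|$. For $\theta$ small enough and almost every $\tau\ge T$,
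\[
|a_+|'\ge\lambda_+|a_+|-\tfrac18\lambda_+(|a_+|+r),\qquad r'\le\tfrac18\lambda_+(|a_+|+r).
\]
If $|a_+|>r$ at time $T$, then $(|a_+|-r)'\ge\frac12\lambda_+(|a_+|-r)$ from then on. So $|a_+|\to\infty$, contradicting $|\Delta\xi|\le2\theta$.

Thus $|a_+|\le r$ at time $T$ for every pair of orbits from $\mathcal C_m$. The image of $\mathcal C_m$ at time $T$ therefore lies in a Lipschitz graph of codimension one, and has measure zero. The time-$T$ map is a diffeomorphism from its open domain onto its image, so $\mathcal C_m$ has measure zero too.
\end{proof}

\section{Summary}
\label{Sec:Sum}

A tilted class A universe with diffusion, other than type IX, has three possible futures. It recollapses if the scalar field reaches zero in finite time, and it approaches de Sitter space if the field has a positive limit. Between these two open classes lie the critical models, in which the field is exhausted only as $t\to\infty$.

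The picture proposed in \cite{SH}, with $\Omega\to0$ and a tilt threshold at $\gamma=3/2$, holds throughout the de Sitter class once the momentum exchange with the medium is accounted for. In type VIII with $\gamma>2/3$, this class contains almost all ever-expanding models.

That picture does not hold for critical models, even non-tilted ones. Their matter keeps a finite share of the energy, with $\Omega\to2/3$ for dust and $\Omega\to1/2$ for radiation. Their tilt decays for every $\gamma<2$, including the range in which the de Sitter class becomes extremely tilted. In type VIII with $\gamma>2/3$ they isotropize only logarithmically in $t$. This is consistent with the limiting total pressure being $-1/3$ of the total energy density, which is the borderline for isotropization of type VIII without diffusion \cite{HHTW}.

We have located the critical values of the diffusion term between $Z=2\Phi^{3/2}$ and $Z=3\Phi$. We have not shown that the critical value is unique when the other data are fixed, as the numerical work on class B in \cite{SHB} suggests. Type IX and the class B models are also not covered here.

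\end{document}
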